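# A short proof of the maximum modulus principle for the quantum matrix ball

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bershtein, Giselsson and Turowska proved that the Shilov boundary of the quantum $n\times n$ matrix ball is the quantum unitary group. We give a short proof directly from the commutation relations. The main step is a maximum principle for the matrix obtained by deleting the first row and column of a quantum unitary matrix. It follows from the Wold decomposition of a single entry and von Neumann's inequality. The same proof handles rectangular matrices.

## 1. The theorem

Fix $0<q<1$ and put $\nu=q-q^{-1}$. A *representation* is a unital $*$-representation by bounded operators.

A matrix $T=(t_{ij})$ over an algebra is a *$q$-matrix* if

$$
\begin{gathered}
t_{ij}t_{il}=q\,t_{il}t_{ij}\quad(j<l),\qquad t_{ij}t_{kj}=q\,t_{kj}t_{ij}\quad(i<k),\\
t_{il}t_{kj}=t_{kj}t_{il},\qquad [t_{ij},t_{kl}]=\nu\,t_{il}t_{kj}\qquad(i<k,\ j<l).
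\end{gathered}\tag{1}
$$

For a matrix over a $*$-algebra, write

$$
Y_{ik}^{jl}(T)=q^{\delta_{jl}}\,t_{ij}t_{kl}^*+\nu\,\delta_{jl}\sum_{b>j}t_{ib}t_{kb}^* .
$$

The $*$-algebra $\mathcal P=\mathrm{Pol}(\mathrm{Mat}_n)_q$ is generated by the entries of an $n\times n$ $q$-matrix $Z=(z_{ij})$, subject to

$$
z_{kl}^*z_{ij}=q^{\delta_{ik}}\,Y_{ik}^{jl}(Z)+\nu\,\delta_{ik}\sum_{a>i}Y_{aa}^{jl}(Z)+(1-q^2)\,\delta_{ik}\delta_{jl}.\tag{2}
$$

These are the relations of [2], with $z_{ij}=z^i_j$ and the two $R$-matrices written out. By (2), $\mathcal P$ is spanned by the products $gh^*$, where $g$ and $h$ are monomials in the $z_{ij}$.

A *vacuum vector* of a representation is a vector killed by every $z_{ij}^*$. The *Fock representation* $\pi_F$, on a space $H_F$, is the representation with a cyclic unit vacuum vector $\Omega$ [11]. Let $C_F$ be the $C^*$-algebra generated by the $\pi_F(z_{ij})$. Let $A\subset C_F$ be the closed unital algebra they generate without adjoints. Put

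$$X=(q^{\,n-i}z_{ij})\in M_n(\mathcal P).$$

Let $J\subset\mathcal P$ be the ideal generated by the entries of $XX^*-1$, and let $\bar J$ be the closure of $\pi_F(J)$.

A closed ideal $I\subset C_F$ is a *boundary ideal* for $A$ if $C_F\to C_F/I$ is completely isometric on $A$. The *Shilov ideal* is a boundary ideal that contains all others [1]. The quotient by it is the $C^*$-envelope of $A$.

**Theorem** (Bershtein–Giselsson–Turowska [2]). *For every $n\ge1$ and $0<q<1$, the ideal $\bar J$ is the Shilov ideal for $A$. The $C^*$-envelope $C_F/\bar J$ is isomorphic to $C(U_q(n))$.*

### Previous work

Vaksman introduced the boundary algebraically and identified it with $U_q(n)$ [12]. He proved the maximum principle for the quantum ball in $\mathbb C^n$, which includes the $1\times1$ case [13]. Proskurin and Turowska treated $2\times2$ matrices [9]. Giselsson later classified the irreducible representations of $\mathcal P$ and showed that $C_F$ is its universal $C^*$-algebra [4], building on [2].

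The only proof for general $n$ that I know is the one in [2]. It analyses a tensor product model of $\pi_F$ by a calculus of lattice paths and dilates $\pi_F$ to a direct integral of coherent representations. It then realizes those representations a second time, using a homomorphism to $\mathrm{Pol}(\mathrm{Mat}_{n-1})_q$ and a coaction of $SU_q(n)\times SU_q(n)$ built from quantized enveloping algebras. After checking that these maps respect the ideals $J$, it concludes by induction on $n$. It also relies on the results of [12].

### What is new

The proof below has two new steps.

1. A maximum principle holds for corners of *arbitrary* quantum unitary matrices (Proposition 2). This replaces the coherent representations, the coaction and the passage between balls of different sizes.
2. A degree count shows that the tensor product model, twisted by any representation of $U_q(n)$, is a multiple of $\pi_F$ (Proposition 4). This replaces the path calculus and identifies $C_F/\bar J$ at the same time.

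No result of [2], [4] or [12] is assumed. We also need no classification of representations and no general existence theorem for Shilov ideals.

Several ideas are borrowed. The model is that of [2], built from Soibelman's tensor product representations. The use of Sz.-Nagy's theorem in this problem comes from [13], and Toeplitz characters are used in [9, 2]. The Wold decomposition for the quantum disc is classical (cf. [10]), as is the computation with vacuum vectors (cf. [5]). The final maximality argument is standard in dilation theory (cf. [1, 3]).

## 2. Standard tools

A *$q$-unitary* is a square $q$-matrix of Hilbert space operators with $TT^*=T^*T=1$.

The $q$-unitaries of size $n$ are exactly the images of the fundamental matrix under representations of $C(U_q(n))$; see [6, §9.2] or [7] for this algebra. Its usual definition also requires $\det_qT$ to be invertible, but that is automatic. Indeed, put $\omega=\sum_{\sigma\in S_n}(-q)^{\ell(\sigma)}e_{\sigma(1)}\otimes\dots\otimes e_{\sigma(n)}$. If the entries of $T$ act on $H$, the row and column formulas for $\det_q$ say that $\omega\otimes H$ reduces the unitary matrix $(t_{i_1j_1}\cdots t_{i_nj_n})$, which acts there as $\det_qT$.

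We use four textbook facts.

**(F1)** Block diagonal matrices $\operatorname{diag}(1_a,T,1_b)$, with $T$ a $q$-unitary, are $q$-unitaries. So is the product of two $q$-unitaries whose entries act on different tensor factors. The first statement is immediate from (1), and the second is the coproduct of quantum matrices [6, §9.2].

**(F2)** On $\ell^2=\ell^2(\mathbb Z_{\ge0})$ define

$$se_m=\sqrt{1-q^{2m+2}}\;e_{m+1},\qquad \kappa e_m=q^me_m .$$

Then

$$s^*s=1-q^2\kappa^2,\qquad ss^*=1-\kappa^2,\qquad \kappa s=q\,s\kappa .\tag{3}$$

The operator $\kappa$ is compact, and $s$ is a compact perturbation of the unilateral shift. So both lie in the Toeplitz algebra $\mathcal T$. For $|\lambda|=1$, evaluating the symbol at $\lambda$ gives a character $\chi_\lambda$ of $\mathcal T$ with $\chi_\lambda(s)=\lambda$ and $\chi_\lambda(\kappa)=0$.

**(F3)** (Von Neumann's inequality.) For operators $F_0,\dots,F_r$ on a Hilbert space,

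$$\Big\|\sum_m s^m\otimes F_m\Big\|\le\max_{|\lambda|=1}\Big\|\sum_m\lambda^mF_m\Big\| .$$

This follows by dilating the contraction $s$ to a unitary, using Sz.-Nagy's theorem [8, Ch. 1].

**(F4)** (Arveson's dilation theorem [1], [8, Ch. 7].) A unital completely contractive map from a unital subalgebra of a $C^*$-algebra $B$ into $B(K)$ is the compression to $K$ of a representation of $B$ on a space containing $K$.

## 3. Corners of $q$-unitaries are representations

Write $T_{[n]}$ for the lower right $n\times n$ corner of a matrix $T$.

The relations (1) are the cases of the single identity

$$
q^{\delta_{ia}}t_{ij}t_{ab}+\nu\,\mathbf 1_{a<i}\,t_{aj}t_{ib}
=q^{\delta_{jb}}t_{ab}t_{ij}+\nu\,\mathbf 1_{b>j}\,t_{aj}t_{ib}.
$$

Let $T$ be a $q$-unitary. Multiply this identity by $t_{al}^*$ on the left and by $t_{kb}^*$ on the right, and sum over $a$ and $b$. Using $TT^*=1$ on the left side and $T^*T=1$ on the right side, we get

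$$
q^{\delta_{ik}}\,t_{kl}^*t_{ij}+\nu\,\delta_{ik}\sum_{a<i}t_{al}^*t_{aj}=Y_{ik}^{jl}(T).\tag{4}
$$

The following lemma is essentially due to Vaksman [12]. We prove it directly.

**Lemma 1.**

(a) *Every $q$-unitary $T$ of size $N\ge n$ defines a representation $\pi_T$ of $\mathcal P$ with $\pi_T(X)=T_{[n]}$.*

(b) *The representations of $\mathcal P$ that kill $J$ are exactly the $\pi_U$ with $U$ a $q$-unitary of size $n$.*

*Proof.* (a) Put $z_{ij}=q^{i-N}t_{ij}$ for $1\le i,j\le N$. It suffices to verify (1) and (2) for this $N\times N$ matrix $Z$, because the relations with $i,j,k,l>N-n$ are those of $\mathcal P$ with shifted indices.

Rescaling rows preserves (1). For $i\ne k$, relation (2) is a multiple of (4). For $i=k$, fix $j,l$ and put

$$S_i=q^{2(i-N)}\sum_{a\le i}t_{al}^*t_{aj}.$$

Then $S_N=\delta_{jl}$ and $z_{il}^*z_{ij}=S_i-q^2S_{i-1}$. Also (4) gives $Y_{ii}^{jl}(Z)=q(S_i-S_{i-1})$. So the right side of (2) telescopes to

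$$q^2(S_i-S_{i-1})+(q^2-1)(S_N-S_i)+(1-q^2)S_N=S_i-q^2S_{i-1},$$

as required.

(b) Clearly each $\pi_U$ kills $J$. Conversely, if $\pi(J)=0$, then $U=\pi(X)$ is a $q$-matrix with $UU^*=1$. We must show that $U^*U=1$. Summing a geometric series gives

$$\sum_jq^{-2j}\,Y_{aa}^{jj}(Z)=q^{-1}\sum_bz_{ab}z_{ab}^*,$$

which is a scalar modulo $J$. By (2), the element $\sum_jq^{-2j}(1-X^*X)_{jj}$ is therefore also a scalar modulo $J$. Applying the character $\pi_{1_n}$ shows that this scalar is $0$. Hence the positive matrix $1-U^*U$ has zero diagonal, so it vanishes. ∎

## 4. A maximum principle for corners

A *holomorphic polynomial* is a noncommutative polynomial in the entries of a matrix, involving no adjoints, with coefficients in some matrix algebra over $\mathbb C$.

**Proposition 2.** *Let $T$ be a $q$-unitary of size $N\ge n$, and let $f$ be a holomorphic polynomial in the entries of an $n\times n$ matrix. Then*

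$$\|f(T_{[n]})\|\le\sup\{\|f(U)\|:\ U\text{ a $q$-unitary of size }n\}.$$

*Proof.* By induction it suffices to treat $N=n+1$, since a polynomial in a smaller corner is also a polynomial in $T_{[N-1]}$. Let the entries of $T$ act on $H$, and put $d=t_{11}^*$. Take $k=l=1$ in (4), and use $\sum_{b>1}t_{ib}t_{1b}^*=\delta_{i1}-t_{i1}d$. This gives

$$d^*d=q^2dd^*+1-q^2\tag{5}$$

and, for $i,j>1$,

$$t_{1j}d=q\,dt_{1j},\qquad t_{i1}d=q\,dt_{i1},\qquad t_{ij}d=dt_{ij}.\tag{6}$$

*Step 1: decompose $d$.* Let $L=\ker d^*$. By (5) and induction,

$$d^*d^m\xi=(1-q^{2m})\,d^{m-1}\xi\qquad(\xi\in L,\ m\ge1).$$

The same formula holds for $s$ and $e_0$. So the map $s^me_0\otimes\xi\mapsto d^m\xi$ identifies $\ell^2\otimes L$ isometrically with a reducing subspace for $d$, on which $d=s\otimes1$.

On the orthogonal complement $H'$, the operator $d^*$ is injective and $d$ is bounded below, so $d$ is invertible. Thus $1-d^*d$ and $1-dd^*$ have the same spectrum on $H'$, and hence the same norm. By (5) the first is $q^2$ times the second. Both therefore vanish, so $d$ is unitary on $H'$.

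*Step 2: find the other entries.* We use the following observation.

> If $xd=q^r dx$ and $d^*x=q^r xd^*$, with $r\in\{0,1\}$, then $\ell^2\otimes L$ reduces $x$, and $x$ acts there as $\kappa^r\otimes x|_L$.

Indeed, $xL\subset L$ and $xd^m\xi=q^{rm}d^mx\xi$, and $x^*$ satisfies the same two relations as $x$.

Let $i,j>1$. By (1) and (6), the observation applies with $r=1$ to $t_{1j}$ and $t_{i1}$. These operators vanish on $H'$, because $T$ is unitary and $t_{11}$ is unitary on $H'$. So on $H=H'\oplus(\ell^2\otimes L)$ we have

$$t_{1j}=0\oplus(\kappa\otimes\beta_j),\qquad t_{i1}=0\oplus(\kappa\otimes\gamma_i)$$

for some $\beta_j,\gamma_i\in B(L)$. Next, (1) and (3) give

$$[d^*,t_{ij}]=0\oplus(\nu\kappa^2\otimes\beta_j\gamma_i),\qquad [s^*,q^{-1}s]=-\nu\kappa^2 .$$

Hence $t_{ij}+\big(0\oplus(q^{-1}s\otimes\beta_j\gamma_i)\big)$ commutes with $d^*$. It commutes with $d$ by (6). The observation with $r=0$ shows that $\ell^2\otimes L$ reduces $t_{ij}$, and that on this subspace

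$$t_{ij}=1\otimes w_{ij}-q^{-1}s\otimes\beta_j\gamma_i$$

for some $w_{ij}\in B(L)$.

*Step 3: apply von Neumann's inequality.* Both summands of $H$ reduce every entry of $T$, so we may treat them separately. On $H'$ the matrix $T$ is block diagonal. There $T_{[n]}$ is itself a $q$-unitary, and there is nothing to prove.

On $\ell^2\otimes L$ we have found that

$$
T=\begin{pmatrix}s^*\otimes1&\kappa\otimes\beta\\ \kappa\otimes\gamma&1\otimes W_0+s\otimes W_1\end{pmatrix},\qquad W_0,W_1\in M_n(B(L)).
$$

For $|\lambda|=1$, the $*$-homomorphism $\chi_\lambda\otimes\mathrm{id}$ sends $T$ to $\operatorname{diag}(\bar\lambda,\,W_0+\lambda W_1)$. Therefore $W_0+\lambda W_1$ is a $q$-unitary of size $n$.

Expand $f(W_0+\lambda W_1)=\sum_m\lambda^mF_m$. Since $f$ involves no adjoints, $f(T_{[n]})=\sum_ms^m\otimes F_m$. By (F3),

$$\|f(T_{[n]})\|\le\max_{|\lambda|=1}\|f(W_0+\lambda W_1)\| .\qquad∎$$

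## 5. The Fock representation as a corner

**Lemma 3.** *Let $\pi$ be a representation of $\mathcal P$ on an orthogonal sum $H=\bigoplus_{m\ge0}H_m$, with $\pi(z_{ij})H_m\subset H_{m+1}$ for all $i,j,m$. Then $\pi$ is a multiple of $\pi_F$.*

*Proof.* Let $V$ be the space of vacuum vectors of $\pi$. For $\xi,\eta\in V$ and $p\in\mathcal P$,

$$\langle\pi(p)\xi,\eta\rangle=\langle\pi_F(p)\Omega,\Omega\rangle\,\langle\xi,\eta\rangle .$$

Indeed, for $p=gh^*$ with $g,h$ monomials, both sides vanish unless $g=h=1$. So $\pi_F(p)\Omega\otimes\xi\mapsto\pi(p)\xi$ extends to an isometry $H_F\otimes V\to H$ that intertwines $\pi_F\otimes1$ with $\pi$.

Its range is closed and invariant, and contains $V\supset H_0$. A vector of $H_m$ orthogonal to all the spaces $\pi(z_{ij})H_{m-1}$ lies in $V$. By induction, the range contains every $H_m$. ∎

**Proposition 4.** *For every $q$-unitary $U$ of size $n$, there is a $q$-unitary $T$ of size $2n$ such that $\pi_T$ is a multiple of $\pi_F$ and*

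$$\|\pi_U(p)\|\le\|\pi_T(p)\|=\|\pi_F(p)\|\qquad(p\in\mathcal P).$$

*Proof.* Let the entries of $U$ act on $K\neq0$. Put $M=n^2$ and $H=(\ell^2)^{\otimes M}\otimes K$. Grade $H$ by giving $e_{m_1}\otimes\dots\otimes e_{m_M}\otimes\xi$ the degree $m_1+\dots+m_M$.

By (3), the matrix

$$G=\begin{pmatrix}s^*&q\kappa\\-\kappa&s\end{pmatrix}$$

is a $q$-unitary. Its entries are homogeneous operators of degrees $\begin{pmatrix}-1&0\\0&1\end{pmatrix}$.

Transform the binary word $\varepsilon^0=0^n1^n$ into $\varepsilon^M=1^n0^n$ by $M$ moves, each replacing an adjacent pair $01$ by $10$. Let $\varepsilon^r$ be the word after $r$ moves. Let $G_r$ be the $2n\times2n$ identity matrix with the diagonal block at the two positions of the $r$th move replaced by $G$, acting on the $r$th factor $\ell^2$. By (F1),

$$T=G_1G_2\cdots G_M\cdot\operatorname{diag}(1_n,U)$$

is a $q$-unitary.

Every nonzero entry $(G_r)_{ij}$ has degree $\varepsilon^{r-1}_i-\varepsilon^r_j$, as the degrees of $G$ show. These degrees telescope in a matrix product, so $(G_1\cdots G_M)_{ij}$ has degree $\varepsilon^0_i-\varepsilon^M_j$. This equals $1$ for $i,j>n$. The entries of $U$ have degree $0$, so every entry of $T_{[n]}$ has degree $1$. By Lemma 3, $\pi_T$ is a multiple of $\pi_F$.

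Finally, the $*$-homomorphism $\chi_1^{\otimes M}\otimes\mathrm{id}$ on the spatial tensor product $\mathcal T^{\otimes M}\otimes B(K)$ sends each $G_r$ to the identity matrix. It therefore sends $T_{[n]}$ to $U$, and $\pi_T(p)$ to $\pi_U(p)$. This gives the inequality. ∎

## 6. Proof of the theorem

We now write elements of $\mathcal P$ for their images in $C_F$.

**The quotient.** By Proposition 4, each $\pi_U$ with $U$ of size $n$ extends to $C_F$. By Lemma 1(b), these extensions are exactly the representations of $C_F$ that kill $\bar J$. So $C_F/\bar J$ is the universal $C^*$-algebra generated by a $q$-unitary of size $n$. That is, $C_F/\bar J\cong C(U_q(n))$.

**$\bar J$ is a boundary ideal.** Take any $T$ given by Proposition 4, for instance the one for $U=1_n$. For every holomorphic polynomial $f$, Proposition 2 gives

$$\|f(X)\|_{C_F}=\|f(T_{[n]})\|\le\sup_U\|f(U)\|=\|f(X)\|_{C_F/\bar J}.$$

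The elements $f(X)$ are dense in each matrix algebra over $A$, and the quotient map is completely contractive. Hence it is completely isometric on $A$.

**$\bar J$ contains every boundary ideal.** Let $I$ be a boundary ideal, and let $\pi:C_F\to B(K)$ be a representation with kernel $\bar J$. The map $a+I\mapsto\pi(a)$, for $a\in A$, is well defined, unital and completely contractive. By (F4), there is a representation $\sigma$ of $C_F$ on a space containing $K$ such that

$$\sigma(I)=0,\qquad \pi(a)=P_K\,\sigma(a)|_K\quad(a\in A).$$

The matrix $X\in M_n(C_F)$ is a contraction, since $\|X\|=\|T_{[n]}\|$. So $\sigma(X)^*$ is a contraction whose compression to $K^n$ is the isometry $\pi(X)^*$. It must therefore agree with $\pi(X)^*$ on $K^n$. In other words, $\sigma(z_{ij})^*\xi=\pi(z_{ij})^*\xi$ for all $\xi\in K$.

It follows that $\pi(gh^*)=P_K\,\sigma(gh^*)|_K$ for all monomials $g,h$. These products span a dense subspace of $C_F$, so $\pi=P_K\,\sigma(\cdot)|_K$ on all of $C_F$. Thus $I\subset\ker\pi=\bar J$. ∎

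## 7. Rectangular matrices

Let $1\le m\le n$. Define $\mathrm{Pol}(\mathrm{Mat}_{m,n})_q$ by (1) and (2) for an $m\times n$ matrix $Z$, as in [11]. Define $C_F$ and $A$ as before, and put $X=(q^{m-i}z_{ij})$.

**Corollary.** *There is a $*$-homomorphism $\rho:C_F\to C(U_q(n))$ sending $X$ to the last $m$ rows of the fundamental matrix. Its kernel is the Shilov ideal for $A$. Hence the $C^*$-envelope of $A$ is the quantum Stiefel algebra generated by those rows.*

*Proof.* The proof of Lemma 1(a) applies to the lower right $m\times n$ corner of any $q$-unitary of size at least $n$. Lemma 3 is unchanged.

In Proposition 4, use $mn$ moves from $0^n1^m$ to $1^m0^n$, and take $T=G_1\cdots G_{mn}\operatorname{diag}(1_m,U)$. The entries with $i>n$ and $j>m$ have degree $1$, and the Toeplitz characters send this corner to the last $m$ rows of $U$. This gives $\rho$.

Proposition 2, applied to polynomials in the last $m$ rows, shows that $\rho$ is completely isometric on $A$. The last argument of Section 6 applies with $\ker\rho$ in place of $\bar J$, because $X$ is a contraction and $\rho(X)^*$ is an isometry. ∎
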